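\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}{Example}[section]

\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\C{{\mathcal C}}
\def\N{{\mathcal N}}
\def\A{{\mathfrak A}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\comp{{\mathbb C}}
\def\sph{{\hat{\mathbb C}}}
\def\cst{{C${}^*$}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Classification of \cst-algebras of rational functions]
{Classification of the \cst-algebras associated with rational functions on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to isomorphism the Kajiwara--Watatani algebras of all rational functions of degree at least two, acting on the whole Riemann sphere. These algebras are not simple unless the Fatou set is empty. The complete invariant is read off from the dynamics. It consists of the types, periods and rotation numbers of the Fatou cycles, the pattern of the branch points in their basins, and a finitely generated abelian group. In particular the algebra detects hyperbolicity, and it determines the rotation numbers of the Siegel discs up to one common sign. We list the isomorphism classes for all quadratic polynomials.
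\end{abstract}

\section{Introduction}

A rational function $R$ of degree at least two is a branched covering of the Riemann sphere $\sph$. Kajiwara and Watatani \cite{KW1} associated with it a Cuntz--Pimsner algebra $\O_R$. The Fatou set gives an ideal of $\O_R$, and they proved that the quotient, which belongs to the Julia set, is simple and purely infinite. A guiding question in the subject is how much of the dynamics, and especially of the branch points, such an algebra remembers. Partial answers use the gauge action. Izumi, Kajiwara and Watatani \cite{IKW} found the branch points in the KMS states. For self-similar maps, Kajiwara and Watatani \cite{KW2} found them in the ideals of the core.

The simple quotient of $\O_R$ is classified by its K-theory. This was computed by Nekrashevych \cite{N} for hyperbolic postcritically finite functions and by Hume \cite{H} in general. Hume also computed the K-groups of $\O_R$ and of the Fatou ideal. Those of $\O_R$ see only the number of branch points. Thomsen \cite{T} attached a different \cst-algebra to $R$ and decomposed it by extensions into familiar pieces. These results do not decide when two algebras $\O_R$ are isomorphic.

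In this paper we solve this isomorphism problem, with no assumption on the functions and without the gauge action. We define an explicit equivalence relation on rational functions (Definitions \ref{def:local} and \ref{def:equiv}), and prove in Theorem \ref{thm:main} that
\[
\O_R\cong\O_{R'}\quad\Longleftrightarrow\quad
R\text{ is equivalent to $R'$ or to its complex conjugate.}
\]
The algebra remembers the type and the period of each Fatou cycle. What it remembers about a branch point depends on where the point lies. In an attracting or parabolic basin it retains a multiplicity. If the point falls on an invariant circle of a rotation domain, the multiplicity is lost, but the order of such circles survives. If the point falls on a superattracting cycle of local degree $D$, the multiplicity is seen modulo $D-1$. Herman rings contribute integer vectors which record how they separate the branch points.

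As stressed in \cite{KW2}, a sum of a subalgebra and an ideal is hard to analyse from its two parts. There the remedy is to write elements as matrix valued functions which degenerate at the branch values. We use the same idea to compute the Busby invariants attached to the branch points. The ideals of these extensions are of the kinds found by Thomsen \cite{T}. The extensions are not absorbing in general. We compare them by geometric moves, by a stable rank one argument, and by a uniqueness theorem of Kirchberg and Gabe \cite{G2} applied inside a corona algebra. The Julia quotient is then attached by the method of R{\o}rdam \cite{Ro}, Eilers--Restorff--Ruiz \cite{ERR} and Gabe--Ruiz \cite{GR}.

The paper is organized as follows. In section 2 we recall the algebras and define the invariant. In section 3 we represent the Fatou ideals by Busby invariants and construct Morita equivalences between them. In section 4 we find the position of the Fatou ideals in K-theory. In section 5 we prove the classification and give examples.

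\section{Rational functions and \cst-correspondences}

Let $R$ have degree $d\ge2$, Julia set $J$ and Fatou set $F$. We refer to \cite{M} for complex dynamics. Let $e(x)$ be the local degree at $x$ and $B=\{x\mid e(x)>1\}$ the set of branch points. Put $R_*g(y)=\sum_{Rx=y}e(x)g(x)$. The correspondence of $R$ over $C(\sph)$ is $X=C(\sph)$, with
\[
(\phi(a)\xi b)(x)=a(x)\xi(x)b(Rx),\qquad (\xi|\eta)=R_*(\bar\xi\eta).
\]
The operator $\phi(a)$ is compact if and only if $a|_B=0$, and $X^{\otimes n}$ is the correspondence of $R^n$ \cite{KW1}. The Cuntz--Pimsner algebra $A=\O_R$ is generated by $C(\sph)$ and elements $S_\xi$, $\xi\in X$. The objects attached to a second function $R'$ will carry a prime.

Let $U$ be open with $R(U)\subset U$. By gauge-invariant uniqueness, $\O(U)=\overline{C_0(U)AC_0(U)}$ is the Cuntz--Pimsner algebra of $R|_U$. It is nuclear and satisfies the UCT. Its Toeplitz extension gives an exact sequence, natural in $U$ \cite{Pi,Ka}:
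\begin{equation}\label{eq:pimsner}
\cdots\to K^i(U\setminus B)\xrightarrow{1-[X]}K^i(U)\to K_i(\O(U))
\xrightarrow{\ \partial\ }K^{i+1}(U\setminus B)\to\cdots
\end{equation}
If $U\cap B=\emptyset$, then $\O(U)$ is the groupoid algebra of the local homeomorphism $R|_U$. We write $\O(M,\rho)$ for the algebra of any local homeomorphism $\rho$ of a space $M$.

Suppose that $V\subset U$ is open, $R^p(V)\subset V$, and no forward image of $V$ meets $B$. The boundary maps of $\O(V,R^p)\subset\O(U)$ satisfy
\begin{equation}\label{eq:return}
\partial_U=\sum_{j=0}^{p-1}[X]^j\circ\partial_V\qquad\text{on }K_*(\O(V,R^p)).
\end{equation}
Indeed, the inclusion of the Toeplitz algebras sends a function acting on level $0$ of the Fock module of $R^p$ to the same function acting on the levels $0,\dots,p-1$ of the Fock module of $R$.

Put $I=\O(F)$ and $Q=A/I$.

\begin{thm}[\cite{KW1}]
The algebra $Q$ is a unital Kirchberg algebra and satisfies the UCT.
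\end{thm}

Let $P$ be a cycle of Fatou components, $p$ its period, and $\Omega_P$ the set of points whose orbits enter $P$. There are finitely many cycles and the sets $\Omega_P$ partition $F$. Hence $I=\bigoplus_PI_P$ with $I_P=\O(\Omega_P)$. In one component of $P$ we choose an open set $U_0$ with $R^p(U_0)\subset U_0$ which meets every forward orbit in $\Omega_P$. An orientation preserving chart identifies $(U_0,R^p)$ with a part of a model $(M,\rho)$:
\begin{center}
\begin{tabular}{l|l|l|l}
type of $P$ & $M$ & $\rho$ & $U_0$\\ \hline
attracting & $\comp$ & $z/2$ & a small disc at $0$\\
parabolic & $\comp$ & $z+1$ & a right half-plane\\
Siegel & unit disc & rotation by $2\pi\theta$ & $M$\\
Herman & an annulus & rotation by $2\pi\theta$ & $M$\\
superattracting & unit disc & $z^D$ & a small disc at $0$
\end{tabular}
\end{center}
Thus ``attracting'' means that the multiplier is non-zero. We take $U_0$ so small that its forward images contain no non-periodic branch point. For a Herman cycle the chart involves a choice of the inner side; the other choice replaces $\theta\in{\mathbb R}/\Z$ by $-\theta$.

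In the attracting, Siegel and superattracting cases $\Omega_P$ contains one periodic orbit, which we call the \emph{centre}. Let $z_P$ be its point in $U_0$. We call $P$ \emph{exceptional} if the centre has a finite grand orbit. If $R$ has exactly one exceptional point, it is conjugate to a polynomial. If it has two, it is conjugate to $z^{\pm d}$.

Put $B_P=B\cap\Omega_P$. Let $W_P$ be the set of points whose forward orbit meets $B_P$ or the centre. In the parabolic case we take instead the union of the grand orbits of the points of $B_P$. Then $W_P$ is closed and discrete in $\Omega_P$, and $R^{-1}(W_P)\subset W_P$. Let $\Gamma_P$ be the abelian group with generators $[x]$, $x\in W_P$, and relations
\[
[x]=[Rx]\qquad(x\in W_P\setminus B).
\]
We put $[y]=0$ for $y\notin W_P$, and $q_c=[c]-[Rc]$ for $c\in B_P$.

Two non-periodic points of $B_P$ are in the same \emph{cluster} if their grand orbits have the same closure in $\Omega_P$. This is the foliated equivalence of \cite{MS}. The points which fall on the centre form the \emph{central cluster}, which may be empty. In the attracting and parabolic cases the other clusters are labelled by grand orbits. In the Siegel and Herman cases they are labelled by radii in $M$, so they are linearly ordered. In the superattracting case they are labelled by $t=\log_D\log(1/|z|)$ modulo $\Z$, so they are cyclically ordered.

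In the parabolic case we add one more element $i$ to each cluster, its \emph{tail}, and put $q_i=[R^kc]$ for $c$ in the cluster and $k$ large. Let $\Sigma_P$ consist of the non-periodic points of $B_P$ and the tails. Then
\[
\Gamma_P=\Gamma_P^0\oplus\bigoplus_{i\in\Sigma_P}\Z q_i ,
\]
where $\Gamma^0_P$ is generated by the centre, and is zero if there is none. The \emph{rank} $\Gamma_P^0\to\Z$ sends each point of the centre to $1$. It is an isomorphism in the attracting and Siegel cases. If the centre contains the branch points $c_1,\dots,c_n$, in this cyclic order, then the $[c_j]$ form a basis of $\Gamma_P^0$, and $q_{c_j}=[c_j]-[c_{j+1}]$.

When $P$ is not superattracting we define \emph{weights} on $\Sigma_P$. A tail has weight $1$, and a branch point has weight
\[
m(c)=(e(c)-1)\prod_{k\ge1}e(R^kc).
\]
For any $P$ define $\nu_P:\Z^{B_P}\to\Gamma_P$ by $\nu_P(\delta_c)=[c]-e(c)[Rc]$.

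\begin{lemma}\label{lem:nu}
The map $\nu_P$ is injective. Its cokernel is
\begin{enumerate}
\item $\Z$ in the attracting and Siegel cases, where $[z_P]\mapsto1$, and $q_c\mapsto m(c)$ or $0$ according as $c$ is central or not;
\item one copy of $\Z$ for each cluster in the parabolic case, where $q_i\mapsto m(i)$;
\item zero in the Herman case;
\item $\Z/(D-1)$ in the superattracting case, where $[z_P]\mapsto1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\nu_P(\delta_c)=q_c-(e(c)-1)[Rc]$, so $\nu_P$ is unitriangular on the non-periodic branch points. Thus an element $y$ of the kernel is supported on the centre. There $y(c_{j+1})=e(c_j)y(c_j)$, so $y=Dy$ and $y=0$. The cokernel has the relations $[x]=e(x)[Rx]$ for all $x\in W_P$, which gives the list.
\end{proof}

In case (4) we write $\mu_P:\Gamma_P\to\Z/(D-1)$ for the quotient map. So $\mu_P[x]$ is the local degree of any iterate taking $x$ to $z_P$, and is zero if there is no such iterate.

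\begin{defn}\label{def:local}
Let $P$ and $P'$ be Fatou cycles of $R$ and $R'$ of the same type and period. A \emph{matching} consists of a bijection $i\mapsto i'$ of $\Sigma_P$ onto $\Sigma_{P'}$, a bijection $i\mapsto i'$ between the periodic points of $B_P$ and of $B_{P'}$, and an isomorphism $\lambda_P:\Gamma_P\to\Gamma_{P'}$. We require that clusters go onto clusters and the central cluster onto the central cluster, that $\lambda_P(q_i)=q_{i'}$ for both bijections, and that $\lambda_P$ maps $\Gamma_P^0$ onto $\Gamma^0_{P'}$ preserving the rank. According to the type we also require the following.
\begin{enumerate}
\item Attracting or parabolic: all weights are preserved.
\item Siegel: $\theta=\theta'$, and the order of the clusters and the weights in the central cluster are preserved.
\item Herman: for some choice of the inner sides, $\theta=\theta'$ and the order of the clusters is preserved.
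\item Superattracting: $D=D'$, both cycles or neither are exceptional, the cyclic order of the clusters is preserved, and $\mu_{P'}\lambda_P=k\mu_P$ for a positive integer $k$ dividing a power of $D$.
\end{enumerate}
\end{defn}

By Lemma \ref{lem:nu} a matching determines an isomorphism $\lambda_P^\flat:\Z^{B_P}\to\Z^{B_{P'}}$ with $\nu_{P'}\lambda^\flat_P=\lambda_P\nu_P$.

The cycles are tied together by the free abelian group
\[
G_R=\Z\beta\oplus\bigl((\Z u\oplus\Z^B)/\Z(1_B+(d-1)u)\bigr),
\]
where $1_B$ is the constant function $1$ on $B$. It contains $\Z^B$ and has rank $|B|+1$.

Let $P$ be a Herman cycle. On each of its rings take a continuous radial function which is $1$ near the inner side and $0$ near the outer side, compatibly with $R$. Extend these $p$ functions to $\sph$ by constants and let $H_P$ be their sum. Then $H_P(c)$ counts the rings which have $c$ on their inner side. The function $R_*H_P-H_P$ is continuous and integer valued, hence constant. These data were introduced by Hume \cite{H}. Put
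\[
h_P=H_P|_B+(R_*H_P-H_P)u\in G_R,\qquad L_P=\Z\beta+\Z h_P .
\]
For the other types put $L_P=\Z\beta$.

\begin{defn}\label{def:equiv}
We say that $R$ and $R'$ are \emph{equivalent} if there are a bijection $P\mapsto P'$ of their Fatou cycles, a matching for each $P$, and an isomorphism $\alpha:G_R\to G_{R'}$ such that
\[
\alpha(u)=u,\qquad \alpha(L_P)=L_{P'},\qquad
\alpha(y)-\lambda_P^\flat(y)\in L_{P'}\quad(y\in\Z^{B_P}).
\]
\end{defn}

Without Herman rings the condition on $\alpha$ is elementary. Given the matchings, $\alpha$ exists if and only if $|B\cap J|=|B'\cap J'|$ and, in case this number is zero,
\begin{equation}\label{eq:unit}
d=d'\quad\text{and}\quad\lambda_P^\flat(1_{B_P})=1_{B_{P'}}\ \text{ for all }P.
\end{equation}
Indeed, if $B\cap J\ne\emptyset$, then $\Z\beta\oplus\Z u\oplus\Z^{B\cap F}$ is a direct summand of $G_R$. If $B\subset F$, then $\Z\beta\oplus\Z^B$ has index $d-1$ and $(1-d)u=1_B$.

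\section{Representation of the Fatou ideals}

Fix a cycle $P$. Let $N_P$ be the ideal of $I_P$ generated by $C_0(\Omega_P\setminus W_P)$, and put $E_P=I_P/N_P$. Remove from $M$ the grand orbits of $U_0\cap W_P$, call the result $M^*$, and put $\N=\O(M^*,\rho)$. The Bott class of a small disc gives $\beta\in K_0(\N)$. Since $[X]$ fixes the generator of $K^0(M^*)=\Z$, the sequence \eqref{eq:pimsner} gives a surjection $\partial:K_1(\N)\to\Z$.

Let $T_n$ be the \cst-algebra generated by an isometry $V$ and non-zero projections $g_1,\dots,g_n$ with sum $1-VV^*$. By the Wold decomposition it is the algebra of $n$-tuples of elements of the Toeplitz algebra with a common symbol. It has $K_0=\Z^n$ and $K_1=0$.

\begin{lemma}\label{lem:structure}
{\rm(1)} The ideal $N_P$ is Morita equivalent to $\N$. In the attracting and parabolic cases $\N$ is Morita equivalent to $C_0(M^*/\rho)$, where $M^*/\rho$ is respectively a torus, or a cylinder with one puncture for each cluster. In the Siegel and Herman cases $\N\cong C_0(0,1)\otimes A_\theta$. In the superattracting case $\N$ is a field over the circle $t\in{\mathbb R}/\Z$. Over a short open interval $\Lambda$ it is Morita equivalent to $C_0(\Lambda)\otimes BD$, where $BD$ is the Bunce--Deddens algebra of type $D^\infty$.

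{\rm(2)} We have $E_P=E^0\oplus\bigoplus_{i\in\Sigma_P}E_i$ and $K_0(E_P)=\Gamma_P$. Each $E_i$ is elementary, with minimal projections of class $q_i$. If there is no centre, then $E^0=0$. Otherwise $E^0$ has a full projection of class $[z_P]$. Its corner is $C(\T)$ if the centre has no branch point, and $T_n$ if the centre has $n\ge1$ branch points, with $[g_j]=q_{c_j}$.
\end{lemma}
\begin{proof}
(1) The set $U_0\setminus W_P$ meets every orbit in $\Omega_P\setminus W_P$ and every orbit in $M^*$. So $\O(U_0\setminus W_P,R^p)$ is a full hereditary subalgebra of both $N_P$ and $\N$. If $\rho$ is invertible, then $\N=C_0(M^*)\rtimes\Z$, and the action is free and proper in the first two cases. In the last case $\rho(t,\omega)=(t+1,\omega^D)$ on $M^*={\mathbb R}\times\T$. The reduction of the groupoid to $\Lambda\times\T$ is given by the rotations whose order divides a power of $D$. Its algebra is $C_0(\Lambda)\otimes BD$.

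(2) By the universal property, $E_P$ is generated by orthogonal projections $\epsilon_x$ and partial isometries $V_x$, $x\in W_P$, subject to
\[
V_x^*V_x=\epsilon_{Rx},\qquad V_xV_x^*\le \epsilon_x,\quad\text{with equality for }x\notin B .
\]
Here $\epsilon_y=0$ for $y\notin W_P$. Put $V_{x,k}=V_xV_{Rx}\cdots V_{R^{k-1}x}$. The elements $V_{x,k}V_{y,l}^*$ span a dense subspace. The gap projection $g_c=\epsilon_c-V_cV_c^*$ is non-zero, as one sees on the Hilbert space spanned by the orbit segments ending at $c$. Since $g_cV_x=0$ for all $x$, it is minimal. In the parabolic case $\epsilon_x$ is minimal for $x\in U_0\cap W_P$; we choose one such projection for each tail. These projections, the $g_c$ with $c$ non-periodic, and $\epsilon_{z_P}$ generate mutually orthogonal ideals. Following the forward orbit of $x$ shows that every $\epsilon_x$ lies in their sum.

The corner of $\epsilon_{z_P}$ is generated by the isometry $V=V_{z_P,p}$ and the projections $r_k=V_{z_P,k}V_{z_P,k}^*$, $0\le k\le p$. The difference $r_k-r_{k+1}$ is equivalent to the gap projection at $R^kz_P$. If all these vanish, then $V$ is unitary, and the gauge action shows that its spectrum is $\T$. Otherwise the corner is $T_n$. It follows that $[x]\mapsto[\epsilon_x]$ identifies $\Gamma_P$ with $K_0(E_P)$.
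\end{proof}

For a Hilbert $\N$-module $H$ put $\C(H)=\L(H)/\K(H)$. Two homomorphisms $\sigma,\sigma'$ from a unital algebra into $\C(H)$ and $\C(H')$ are \emph{equivalent}, written $\sigma\sim\sigma'$, if there is $v\in\L(H,H')/\K(H,H')$ with $v^*v=\sigma(1)$ and $v\sigma(\cdot)v^*=\sigma'$. This includes the equivalence of projections. By Lemma \ref{lem:structure}(1) we may regard the Busby invariant $\tau$ of $0\to N_P\to I_P\to E_P\to0$ as acting on a Hilbert $\N$-module.

For $x\in M$ take a small disc $\Delta$ at $x$ and $f\in C_c(\Delta)$ with $0\le f\le1=f(x)$. Put
\[
H_x=\overline{C_0(\Delta\setminus\{x\})\N},
\]
and let $\tau_x\in\C(H_x)$ be the class of $f$. A bounded continuous function on $\Delta\setminus\{x\}$ acts compactly on $H_x$ if and only if it vanishes at infinity. So $\tau_x$ is a non-zero projection. Up to equivalence it does not depend on $\Delta$ and $f$. We write $m\tau_x$ for the direct sum of $m$ copies.

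\begin{lemma}\label{lem:busby}
{\rm(1)} Let $i\in\Sigma_P$, and let $x\in U_0$ lie on the corresponding forward orbit. Then $\tau$ maps a minimal projection of $E_i$ to a projection equivalent to $m\tau_x$ with $m\ge1$. If $P$ is not superattracting, then $m=m(i)$. If $P$ is superattracting and $i$ is central, then $m\equiv\mu_P(q_i)$ modulo $D-1$.

{\rm(2)} In the attracting and Siegel cases, the restriction of $\tau$ to the corner $C(\T)$ is equivalent to the Busby invariant of $C_0(M^*)\rtimes\Z\subset C_0(M)\rtimes\Z$.

{\rm(3)} In the superattracting case $\tau_0$ is the unit of a copy of the Cuntz algebra $\O_D$. The restriction of $\tau$ to $T_n$ is equivalent to a unital embedding into this copy which induces $\mu_P$ on $K_0$.

In particular $\tau$ is injective, so $N_P$ is an essential ideal of $I_P$.
\end{lemma}
\begin{proof}
(1) Define $H_y$ and $\tau_y$ in the same way for $y\in\Omega_P$, using $N_P$. Choose discs at $y$ and $Ry$ on which $R$ is $z^e$, and put $\omega=z/|z|$. The functions $\xi_j=\omega^j/\sqrt e$, $0\le j<e$, form an orthonormal frame for the covering of the punctured discs. By the Cuntz--Pimsner relation, $(b_j)\mapsto\sum_jS_{\xi_j}b_j$ is a unitary $(H_{Ry})^e\to H_y$. It carries a bump function $f$ at $Ry$ to $f\circ R$. Hence
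\begin{equation}\label{eq:push}
\tau_y\sim e(y)\,\tau_{Ry}.
\end{equation}
For $y=c\in B_P$, the projection $g_c$ lifts to $a=f\circ R-S_\xi S_\xi^*$ with $\xi=\xi_0(f\circ R)^{1/2}$, where $f\circ R$ is restricted to the disc at $c$. The elements $S_\eta b$ with $b\in N_P$ span a dense subspace of $N_P$, and $aS_\eta=S_{\eta'}$ with $\eta'(c)=0$. So $aN_P\subset H_c$. The unitary above turns $a$ into ${\rm diag}(0,f,\dots,f)$. Thus $\tau(g_c)\sim(e(c)-1)\tau_{Rc}$, and we apply \eqref{eq:push} until the orbit reaches $x$. For a tail, $\epsilon_x$ lifts to a bump function at $x$. It maps $N_P$ into $H_x$, because the forward orbit of $x$ stays in $W_P$.

(2) Here $R^p$ is injective on $U_0$. The hereditary subalgebras generated by $C_0(U_0)$ in $I_P$ and in $C_0(M)\rtimes\Z$ are both $\O(U_0,R^p)$.

(3) The functions $\omega^j/\sqrt D$, $0\le j<D$, define Cuntz isometries $s_j$ in the multiplier algebra of $\N$. Realize $\tau_0$ in $\C(\N)$ as the class of $f$. It commutes with the $s_j$, since $fs_j-s_jf=(f-f\circ\rho)s_j\in\N$. Let $a_k$ be the local degree of $R^k$ at $z_P$, for $k\le p$. The fibres of $R^k$ on $U_0$ are the orbits of the $a_k$-th roots of unity. We lift $V_{z_P,k}$ to $S_\xi$ with $\xi=f/\sqrt{a_k}\in X^{\otimes k}$, and obtain
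\[
\tau(V)=\tau_0s_0,\qquad \tau(r_k)=\tau_0\sum_{a_k\mid j}s_js_j^* .
\]
No $g_j$ is killed, so this is an embedding. It sends $[r_k]=[R^kz_P]$ to $D/a_k=\mu_P[R^kz_P]$ in $K_0(\O_D)=\Z/(D-1)$.
\end{proof}

Let $q\in\C(H)$ be a projection and $w$ a unitary of $q\C(H)q$. The \emph{index} of $w$ is the index of $w+1-q$ in $K_0(\N)$. If $w$ commutes with a subalgebra with unit $q$, then the indices of $rw$, for projections $r$ over that subalgebra, define a homomorphism $\Ind_w$ on its $K_0$-group. The next lemma holds for any separable coefficient algebra in place of $\N$.

\begin{lemma}\label{lem:morita}
Let $H,H'$ be full countably generated Hilbert modules. Let $C\subset\L(H)$ and $C'\subset\L(H')$ be separable \cst-algebras containing the compact operators, with images $E\subset\C(H)$ and $E'\subset\C(H')$. Let $q\in E$ and $q'\in E'$ be full projections. Suppose that $v^*v=q$ and $vEv^*=q'E'q'$.

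Then the preimage in $\L(H,H')$ of the closed span of $E'vE$ is a Morita equivalence from $C$ to $C'$ which extends $\K(H,H')$. If a unitary $w$ of $q\C(H)q$ commutes with $qEq$, then replacing $v$ by $vw$ changes the induced map on $K_0$ by the composite
\[
K_0(C)\longrightarrow K_0(E)\xrightarrow{\pm\Ind_w}K_0(\N)\longrightarrow K_0(C').
\]
\end{lemma}
\begin{proof}
Let $Z$ be the preimage. The closed span of $Z^*Z$ contains $\K(H)$ and has image $\overline{EqE}=E$, so it is $C$. Likewise $ZZ^*$ spans $C'$.

For the second statement we pass to a full hereditary subalgebra and assume $E=qEq$. Lift $(w+1-q)\oplus(w^*+1-q)$ to a unitary $Y$ on $H\oplus H$. The two equivalences differ by the automorphism ${\rm Ad}\,Y$ of $C+\K(H\oplus H)$. For a projection $r$ over the unitization, $YrY^*-r$ is compact. Hence $[YrY^*]-[r]$ is, up to a fixed sign, the image of the index of $rYr$. This gives the formula.
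\end{proof}

For example, the function $\omega=(z-x)/|z-x|$ is a unitary on $H_x$, and
\begin{equation}\label{eq:bott}
\text{the index of }\tau_x\omega\text{ is }\pm\beta .
\end{equation}
Indeed, $f\omega+1-f$ has winding number one near $x$ and equals $1$ near $\partial\Delta$.

We next show that the multiplicities disappear over simple non-elementary fibres. Let $\A$ be $A_\theta$ or $BD$. It is simple and has stable rank one, a unique trace, and strict comparison; see \cite{EE} for $A_\theta$. Call $h\in M_m(\A)_+$ \emph{thick} if it is not invertible and its support projection has trace $m$. Fix $t_0$ in an open interval $\Lambda$, and put
\[
H(h)=\{\,\xi\in C_0(\Lambda,\A^m)\mid \xi(t_0)\in\overline{h\A^m}\,\}.
\]
Let $\tau(h)\in\C(H(h))$ be the projection defined by a bump function on $\Lambda$ at $t_0$.

Let $x=(t_0,\omega_0)\in\Lambda\times\T\subset M^*$, and let $h\in C(\T)_+$ vanish only at $\omega_0$. Then $h$ is thick. A bump function at $t_0$ and one at $x$ differ by an element of $C_0((\Lambda\times\T)\setminus\{x\})$. So $m\tau_x$ is equivalent to the projection induced by $\tau(h\otimes1_m)$.

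\begin{lemma}\label{lem:leaf}
For fixed $t_0$, the projections $\tau(h)$ are equivalent for all thick $h$ of all sizes. Every element of $K_0(C_0(\Lambda)\otimes\A)\cong K_1(\A)$ is the index of a unitary in the corner of $\tau(h)$.
\end{lemma}
\begin{proof}
We build a path of unitaries in the manner of \cite{L}. Since $\tau(h\oplus1)\sim\tau(h)$, we may assume that $h$ and $h'$ have the same size $m$. The trace is faithful, so $0$ is not isolated in their spectra. By strict comparison they are Cuntz equivalent. By \cite[Theorem 3]{CEI} there is an isomorphism $w:\overline{h\A^m}\to\overline{h'\A^m}$. We identify it with the partial isometry in the polar decomposition of $wh^{1/2}\in M_m(\A)$.

Let $r_k$ be the spectral projection of $h$ for $(1/k,\infty)$. Since the invertible elements are dense, there are unitaries $a_k\in M_m(\A)$ with $a_kr_k=wr_k$ \cite{Pe}. The hereditary subalgebra
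\[
C_k=\{\,b\in M_m(\A)\mid br_k=r_kb=0\,\}
\]
is non-zero, because $h$ is not invertible. It is full and has stable rank one. So the components of the unitary group of $1+C_k$ correspond bijectively to $K_1(\A)$ \cite{Ri}. Multiplying $a_k$ on the right by such a unitary, we arrange that $[a_k]=0$. Then $a_k^*a_{k+1}$ is connected to $1$ through unitaries in $1+C_k$.

We obtain a continuous path of unitaries $a(s)$, $s>0$, such that for each $k$ we have $a(s)r_k=wr_k$ when $s$ is small. Hence $a(s)\eta\to w\eta$ and $a(s)^*w\eta\to\eta$ as $s\to0$, for $\eta\in\overline{h\A^m}$. Multiplication by $a(|t-t_0|)$ for $t\ne t_0$, and by $w$ at $t_0$, is therefore a unitary $H(h)\to H(h')$. It commutes with the bump function, so $\tau(h)\sim\tau(h')$.

Now take $h'=h$ and $w={\rm id}$, and give all $a_k$ a prescribed class $\kappa\in K_1(\A)$. Multiplication by $a(t-t_0)$ for $t>t_0$, and by $1$ for $t\le t_0$, is a unitary $Y$ on $H(h)$. Let the bump function $f$ be $1$ near $t_0$. Then $fY+1-f$ is unitary except on an interval to the right of $t_0$, where it joins a unitary of class $\kappa$ to $1$. Its index is $\pm\kappa$.
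\end{proof}

\begin{prop}\label{prop:local}
Every matching of $P$ with $P'$ is induced by a Morita equivalence $\Psi_P$ from $I_P$ to $I_{P'}$ which carries $N_P$ to $N_{P'}$ and preserves $\beta$ and $\partial$. If $P$ is a Herman cycle, then instead of preserving $\beta$ we may prescribe any isomorphism $K_0(N_P)\to K_0(N_{P'})$. If the centre is an exceptional fixed point, then $\Psi_P$ may be chosen to induce the identity bimodule on $E^0=T_1$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:morita} it suffices to identify $\N$ with $\N'$ in such a way that the Busby invariants become equivalent on a minimal projection of each $E_i$ and on a full corner of $E^0$.

In the attracting and parabolic cases, move the points of the clusters as prescribed by an isotopy of the torus or the cylinder. It lifts to an orientation preserving homeomorphism of $M$ commuting with $\rho$, and Lemma \ref{lem:busby} applies.

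In the Siegel and Herman cases, use an increasing change of the radius to match the circles of the clusters. Lemma \ref{lem:leaf} treats the non-central points and Lemma \ref{lem:busby} the rest. The algebra $A_\theta$ has automorphisms which are trivial on $K_0$ and arbitrary on $K_1$ \cite{E,EE}. They preserve thickness, so in the Herman case we may insert one of them.

Let $P$ be superattracting, and let $k$ divide $D$. Take two copies of $M^*$, mapped to each other by $z^k$ and $z^{D/k}$. Both copies of $\N$ are full corners in the algebra of this system. The resulting Morita self-equivalence of $\N$ preserves $\beta$, and it preserves $\partial$ by \eqref{eq:return}. As in \eqref{eq:push}, it sends $\tau_0$ to $k\tau_0$, and $\tau_x$ to $\tau_{x^k}$ for $x\ne0$. Composing such equivalences, we realize the integer $k$ of the matching. They rotate the circle ${\mathbb R}/\Z$. We then match the non-central clusters by an increasing change of $t$ commuting with $t\mapsto t+1$, and apply Lemma \ref{lem:leaf}. Since $\tau_0\sim D\tau_0$, the class of $m\tau_0$ for $m\ge1$ depends only on $m$ modulo $D-1$. This settles the central cluster.

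It remains to treat $E^0$. Number the gap projections $g_j'$ in the corner $T_n$ of $E^{\prime\,0}$ so that $\lambda_P[g_j]=[g'_j]$. Since $\lambda_P$ preserves the rank and $\sum_j[g_j']=0$, we have $\lambda_P[1]=[1]-\sum_jl_j[g_j']$ with $l_j\ge0$. Put
\[
q'=1-\sum_j\sum_{l<l_j}V^lg_j'V^{*l}.
\]
Then $V\mapsto Vq'$ and $g_j\mapsto V^{l_j}g_j'V^{*l_j}$ define an isomorphism $T_n\to q'T_nq'$ which induces $\lambda_P$ on $\Gamma_P^0$. We now have two Busby invariants $\sigma,\sigma'$ on $T_n$. By Lemma \ref{lem:busby}(3) and $\mu_{P'}\lambda_P=k\mu_P$, they send each projection to equivalent projections. We may thus regard both as unital maps into the corner of $k\tau_0$, with the same action on $K_0$. As $T_n$ is KK-equivalent to $\comp^n$, they have the same KK-class.

Each of these maps is injective and factors unitally through a Kirchberg algebra. So each is nuclear, full and strongly $\O_\infty$-stable. By \cite[Theorem B]{G2}, two such unital maps with the same KK-class are asymptotically unitarily equivalent. Let $C$ be the separable subalgebra of the corona generated by their images and the path of unitaries. By \cite[Corollary 1.6]{PW}, the inclusion of $C$ in the corona extends to any separable subalgebra of $C_b([1,\infty),C)/C_0([1,\infty),C)$ containing $C$. The image of the path under such an extension gives $\sigma\sim\sigma'$.

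For an exceptional fixed point, $n=1$ and the central cluster is empty, so we may take $k=1$ and $q'=1$.
\end{proof}

\section{K-groups}

The K-groups of $A$ and $I$ are due to Hume \cite{H}. We need generators for them, and the maps induced by the inclusion $\iota:I\to A$ and by $I_P\to E_P$.

\begin{prop}\label{prop:K}
There are identifications $K_0(A)=G_R$ and $K_1(A)=\Z$, where $u=[1]$ and $\beta$ is the Bott class, with the following properties.
\begin{enumerate}
\item $K_0(I_P)=\tilde L_P\oplus\Z^{B_P}$, where $\tilde L_P$ is the image of $K_0(N_P)$. For a Herman cycle $\tilde L_P=K_0(N_P)\cong\Z^2$. Otherwise $\tilde L_P=\Z\beta$.
\item $\iota_*(\tilde L_P)=L_P$, and $\iota_*(y)\in y+\Z\beta$ for $y\in\Z^{B_P}$.
\item The map $K_0(I_P)\to\Gamma_P$ equals $\nu_P$ on $\Z^{B_P}$.
\item $K_1(I_P)$ is free, $K_1(N_P)\to K_1(I_P)$ is onto, and $K_1(N_P)\to K_1(A)$ is $p\,\partial$.
\end{enumerate}
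\end{prop}
\begin{proof}
The map $[X]$ preserves the Bott classes of small discs. So \eqref{eq:pimsner} gives $K_1(A)=K^0(\sph\setminus B)=\Z$ and
\begin{equation}\label{eq:K0}
0\to\Z u\oplus\Z\beta\to K_0(A)\xrightarrow{\ \partial\ }K^1(\sph\setminus B)=\Z^B/\Z1_B\to0 .
\end{equation}

We construct classes in $K_0(\O(U))$ for a forward invariant open set $U$. Let $v:U\to\T$ be continuous, and equal to $1$ on $B\cap U$ and outside a compact set. Identify the compact operators on $X|_U\oplus C_0(U)\oplus\ell^2(C_0(U))$ with $C_0(U,\K)$. Consider the unitaries given by $\phi(v)$ on the first summand and by $v$ on the second. They differ from $1$ by operators of rank at most $d$. So they are continuous maps into the group of unitaries of the form $1+{}$trace class. Their determinants at $y$ are $\prod_{x\in U,\,Rx=y}v(x)^{e(x)}$ and $v(y)$.

Suppose that $v=\exp(2\pi i\eta)\det\phi(v)$ with $\eta\in C_c(U,{\mathbb R})$. Since $U$ has dimension two, there is a path from $\phi(v)$ to $v$ along which the argument of the determinant increases by $2\pi\eta$. Two such paths differ by an element of rank zero in $K^0(U)$, that is, by a sum of Bott classes. The image of the path in $1+\O(U)\otimes\K$ joins ${\rm diag}(v,1,1,\dots)$ to ${\rm diag}(1,v,1,\dots)$. We close it by the usual rotation. This gives a class $\langle v,\eta\rangle\in K_0(\O(U))$ modulo Bott classes. It is additive in $(v,\eta)$ and natural in $U$.

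In the Toeplitz algebra, $v$ and the image of $\phi(v)$ differ by the unitary $v$ acting on level $0$. Hence $\partial\langle v,\eta\rangle=\pm[v]$. If $v=1$, the path is a loop, and $\langle1,\eta\rangle$ is the class of the integer valued function $\eta$.

For $g\in C(\sph,{\mathbb R})$ with $g(B)\subset\Z$, put
\[
\Theta(g)=\langle\exp(2\pi ig),\,g-R_*g\rangle\in K_0(A)/\Z\beta .
\]
The functions vanishing on $B$ form a divisible group and the target is free. So $\Theta(g)$ depends only on $g|_B$. Moreover $\Theta(1)=(1-d)u$. By \eqref{eq:K0}, $\Theta$ identifies $G_R/\Z\beta$ with $K_0(A)/\Z\beta$. We lift this to an identification $G_R=K_0(A)$ respecting $u$ and $\beta$.

For $c\in B_P$ take a bump function $g$ at $c$, supported in a small disc which meets $W_P$ only in $c$. The construction for $U=\Omega_P$ gives a class $\delta_c\in K_0(I_P)$ with $\iota_*\delta_c\in\delta_c+\Z\beta$. Over $W_P$ the path is a loop with winding function $(g-R_*g)|_{W_P}$. So the image of $\delta_c$ in $\Gamma_P$ is $[c]-e(c)[Rc]$.

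Now take $U=\bigcup_{j<p}R^j(U_0)$. On $K^0$ the map $1-[X]$ is the identity minus a cyclic permutation of $\Z^p$. On $K^1$ it is the same map for a Herman cycle. Otherwise it is $\Z^n\to0$, where $n=|B\cap U|$.

If $P$ is not a Herman cycle, it follows that $K_0(\O(U))$ is free on $\beta$ and the $\delta_c$ with $c$ periodic. Also $K_1(\O(U))=\Z$, and $K_1(N_P)$ maps onto it by \eqref{eq:return}. If $P$ is a Herman cycle, then $\O(U)$ is Morita equivalent to $N_P$ and both its K-groups are $\Z^2$. A basis of $K_0$ is given by $\beta$ and $\langle\exp(2\pi iH_P),0\rangle$. Modulo $\Z\beta$ the latter maps to $\Theta(H_P)+(R_*H_P-H_P)u=h_P$.

The quotient of $I_P$ by the ideal generated by $\O(U)$ is the sum of the $E_c$ over the non-periodic $c\in B_P$. Its $K_1$-group vanishes. The corresponding $\delta_c$ map to a basis of its $K_0$-group, because $\nu_P$ is unitriangular. So they extend the basis of $K_0(\O(U))$ to a basis of $K_0(I_P)$, and $K_1(I_P)=K_1(\O(U))$. As $\nu_P$ is injective, (1)--(3) follow. The last claim of (4) is \eqref{eq:return}.
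\end{proof}

\section{Classification of the algebras}

Put $\bar R(z)=\overline{R(\bar z)}$. Reflection of the sphere gives an isomorphism $\O_R\cong\O_{\bar R}$, which acts as $-1$ on $K_1=\Z$. We first recover the invariant from the algebra.

\begin{prop}\label{prop:necessary}
If an isomorphism $\Phi:\O_R\to\O_{R'}$ acts as $+1$ on $K_1=\Z$, then $R$ and $R'$ are equivalent.
\end{prop}
\begin{proof}
\emph{Ideals.} By Lemma \ref{lem:structure} no simple quotient of $I'$ is purely infinite. If $\Phi(I)\ne I'$, then $I'$ would map onto $A'/\Phi(I)\cong Q$. Hence $\Phi(I)=I'$. The space $\Prim N_P$ is connected and dense in $\Prim I_P$. So the $I_P$ are the indecomposable summands of $I$, and $\Phi(I_P)=I_{P'}$ for a bijection $P\mapsto P'$.

We claim that $I_P$ determines $N_P$ and the type. If $I_P$ is not of type I, then $N_P$ is the smallest ideal with type I quotient. Its primitive ideal space is a circle in the superattracting case and an interval in the two rotation cases. These two differ by the presence of $E^0$.

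In the attracting case every orbit accumulates at the centre. So $\Prim N_P$ is the set of non-closed points of $\Prim I_P$. In the parabolic case, Lemma \ref{lem:busby} shows that a net tending to a puncture converges to all the points $\Prim E_i$ of its cluster, and there are at least two of them. The lifts in that lemma can be supported arbitrarily near the puncture. So all points are closed, and $\Prim N_P$ is the set of points which can be separated from every other point. This proves the claim.

Thus $\Phi$ induces an isomorphism $E_P\to E_{P'}$. Let $\lambda_P$ be its action on $K_0$. The elementary summands give a bijection $\Sigma_P\to\Sigma_{P'}$. The minimal ideals of $E^0$ give a bijection of the periodic branch points. The quotient of $E^0$ by these ideals is Morita equivalent to $C(\T)$ and determines the rank. Also $E^0$ is unital if and only if $P$ is exceptional.

\emph{Clusters and weights.} The continuous functions on the end compactification of $\Prim N_P$ act as central multipliers of $N_P$. So each $\tau(E_i)$ has a support in this compact space, and $\Phi$ respects the supports. If $i$ is not central, the support is the single point labelling its cluster. If $i$ is central, the support is the whole space in the attracting and superattracting cases. In the Siegel case it is the inner end, which is also the support of $\tau(E^0)$. Therefore $\Phi$ preserves the clusters and the central cluster. In the Siegel case it induces an increasing map of the intervals. In the Herman case we choose the inner sides so that it does.

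Let $P$ be attracting or parabolic, and let $i$ be non-central with support $x$. Write $\pi_y$ for the irreducible representation at $y\in\Prim N_P$. Lift a minimal projection of $E_i$ to a self-adjoint $a\in I_P$, with $\pi_x(a)=0$ in the attracting case. The difference of two such lifts tends to zero in $\pi_y$ as $y\to x$. By Lemma \ref{lem:busby}, $\pi_y(a)$ has exactly $m(i)$ eigenvalues above $1/2$ for $y\neq x$ near $x$. So $m(i)$ is preserved.

By Proposition \ref{prop:K}, $\lambda_P$ maps the image of $\nu_P$ onto that of $\nu_{P'}$. Lemma \ref{lem:nu}(1) now shows that the central weights are preserved in the attracting and Siegel cases.

\emph{Periods and rotation numbers.} The period is the index of the image of $K_1(I_P)$ in $K_1(A)$. So $p=p'$, and $\Phi$ preserves $\partial$. In the rotation cases $K_1(N_P)\cong K_0(A_\theta)=\Z+\theta\Z$, and $\partial(a+b\theta)=\pm b$ with a sign independent of $\theta$ \cite{PV}. Since the map of the intervals is increasing, $\Phi$ acts on this group as it does on $K_0$ of a fibre. This is an order isomorphism, hence multiplication by a positive number. It preserves $\ker\partial=\Z$, so the number is $1$. As it preserves $\partial$, we get $\theta\equiv\theta'$ modulo $\Z$.

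\emph{Superattracting cycles.} The ordered $K_0$-groups of the fibres of $N_P$ form a local system on the circle, with fibre $\Z[1/D]$. The unit of $BD$ at level $t$ is equivalent to $D$ copies of the unit at level $t+1$, which gives the monodromy. Hence $D=D'$, and $\Phi$ preserves the orientation of the circle. On $K_0$ of a fibre it is multiplication by a positive unit $k$ of $\Z[1/D]$.

Let $\delta:\Gamma_P\to K_1(N_P)$ be the exponential map. Its kernel is the image of $\nu_P$, so $\delta=\mu_P(\cdot)\,\delta[z_P]$ and $\delta[z_P]$ has order $D-1$. Lift $\epsilon_{z_P}$ to a radial function which varies only over an interval $\Lambda$. This shows that $\delta[z_P]$ is, up to a fixed sign, the image of $[1]\in K_0(BD)\cong K_1(C_0(\Lambda)\otimes BD)$. Thus $\Phi_*\delta[z_P]=k\,\delta'[z_{P'}]$, and $\mu_{P'}\lambda_P=k\mu_P$. Multiplying $k$ by a power of $D$, we make it an integer.

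We have constructed the matchings. By Proposition \ref{prop:K}, the map $\alpha=K_0(\Phi)$ satisfies Definition \ref{def:equiv}.
\end{proof}

We turn to the converse. Until Proposition \ref{prop:sufficient} we assume that $R$ has at most one exceptional point. Let $F^\circ$ be $F$ with that point removed, put $I^\circ=\O(F^\circ)$, and put $A^\circ=\O(F^\circ\cup J)$. Then
\[
A/I^\circ=Q\oplus T,\qquad A^\circ/I^\circ=Q,\qquad I/I^\circ=A/A^\circ=T,
\]
where $T=T_1$ if there is an exceptional point and $T=0$ otherwise. Let $\varepsilon:K_0(A)\to K_0(T)$ be the induced map. From now on $\tau:Q\oplus T\to\C(I^\circ)$ denotes the Busby invariant of $A$.

\begin{lemma}\label{lem:absorb}
Let $F\ne\emptyset$. Then $I^\circ\cong\ell^2(I^\circ)$ as Hilbert modules, and $\tau|_Q\oplus0$ absorbs every trivial extension of $Q$.
\end{lemma}
\begin{proof}
Take a locally finite partition of unity $\sum_if_i^2=1$ with $f_i\in C_c(F^\circ)_+$. Take disjoint discs $\Delta_{ij}$, $i,j\in{\mathbb N}$, which meet $J$, stay away from the exceptional point, and converge to a point of $J$. Some iterate of $\Delta_{ij}$ covers the support of $f_i$. So there is $\xi_{ij}$ in a tensor power of $X$, supported in $\Delta_{ij}$, with $(\xi_{ij}|\xi_{ij})=f_i^2$. The elements $S_{\xi_{ij}}\in I^\circ$ have orthogonal ranges. Hence $(b_j)\mapsto\sum_{i,j}S_{\xi_{ij}}b_j$ is an isometry $\ell^2(I^\circ)\to I^\circ$. It is adjointable, since a compact subset of $F^\circ$ meets only finitely many of the discs. The first claim follows from Kasparov's stabilization theorem.

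The unit of $Q$ lifts to a function which is $1$ on all the discs. So $\tau(1_Q)$ dominates a projection equivalent to $1$. Since $Q$ is simple and purely infinite, the unitization of $\tau|_Q\oplus0$ sends every non-zero positive element to an element $a$ with $x^*ax=1$ for some $x$. Such an extension is purely large. By \cite{EK}, a purely large unital extension of a nuclear algebra absorbs all trivial unital extensions. This gives the second claim; see also \cite{G1}.
\end{proof}

\begin{prop}\label{prop:glue}
Suppose that $R$ and $R'$ both have no exceptional point, or both have exactly one. Let $\Psi$ be a Morita equivalence from $I$ to $I'$ which carries $I^\circ$ to $I'^\circ$ and induces the identity bimodule on $T$. Let $\alpha:K_*(A)\to K_*(A')$ be an isomorphism with $\alpha(u)=u$ and $\alpha\iota_*=\iota'_*\Psi_*$. Then $A\cong A'$.
\end{prop}
\begin{proof}
If $F=\emptyset$, this is the Kirchberg--Phillips theorem, so let $F\ne\emptyset$. The map $\varepsilon-\varepsilon'\alpha$ vanishes on $u$ and on $\iota_*K_0(I)$. Adding $(\varepsilon-\varepsilon'\alpha)(\cdot)u$ to $\alpha$, we may assume that $\varepsilon'\alpha=\varepsilon$.

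\emph{Step 1: an isomorphism of the quotients.} The K-groups of $I$ and $A$ are free. By the UCT, $\alpha$ is a KK-equivalence and $\alpha\iota=\iota'\Psi$ in $KK(I,A')$. We have $K_0(A^\circ)=\ker\varepsilon$ and $K_1(A^\circ)=K_1(A)$. So $\alpha$ restricts to a KK-equivalence $\alpha^\circ$ from $A^\circ$ to $A'^\circ$. The inclusion $A'^\circ\to A'$ has a left inverse in KK. Hence $\alpha^\circ$ and the restriction $\Psi^\circ$ of $\Psi$ commute with the inclusions $I^\circ\to A^\circ$ and $I'^\circ\to A'^\circ$. Since KK is triangulated \cite{MN}, there is a KK-equivalence $\zeta$ from $Q$ to $Q'$ with
\[
\zeta\pi=\pi'\alpha^\circ,\qquad \delta'\zeta=\Psi^\circ\delta .
\]
Here $\pi$ denotes the quotient map onto $Q$, and $\delta\in KK^1(Q,I^\circ)$ is the class of $\tau|_Q$.

We claim that $b=\zeta_*[1]-[1]$ is zero. This is clear if $T=0$. Otherwise $R$ is conjugate to a polynomial, so it has no Herman rings. We have $\varepsilon\iota_*K_0(I)=(d-1)\Z$ by Proposition \ref{prop:K}(3). Choose $y\in K_0(I)$ with $(d-1)u+\iota_*y\in K_0(A^\circ)$. Applying $\zeta\pi=\pi'\alpha^\circ$ to this element gives $(d-1)b=0$. Since the unit of $Q\oplus T$ lifts, $\delta_*[1_Q]$ is minus the boundary of $[1_T]$, which $\Psi$ preserves. So $\delta'_*b=0$, that is, $b\in\pi'_*K_0(A'^\circ)$.

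If $B'\cap J'\ne\emptyset$, then $\pi'_*K_0(A')=K_0(A')/\iota_*'K_0(I')$ is free, and so $b=0$. If $B'\cap J'=\emptyset$, then this group is $\Z/(d'-1)$ and is detected by $\varepsilon'$, so $\pi'_*K_0(A'^\circ)=0$. This proves the claim. By the Kirchberg--Phillips theorem \cite[Theorem C]{G2}, $\zeta$ is the class of an isomorphism $\psi:Q\to Q'$.

\emph{Step 2: a Morita equivalence.} Let $A$ act on $H=I^\circ$, and let $A'$ act on the Hilbert $I^\circ$-module $H'$ which implements $\Psi^\circ$. These actions are faithful by Lemmas \ref{lem:busby} and \ref{lem:absorb}. The extensions $\tau|_Q\oplus0$ and $\tau'\psi\oplus0$ are absorbing and have the same class. So they are unitarily equivalent, and some $v_Q$ implements $\tau|_Q\sim\tau'\psi$. An element of the bimodule $\Psi$ which lifts $1\in T$ gives $v_T$ implementing $\tau|_T\sim\tau'|_T$. Then $v=v_Q+v_T$ is a unitary from $H$ to $H'$ modulo compact operators. Lemma \ref{lem:morita} gives a Morita equivalence $\Phi$ from $A$ to $A'$ which extends $\Psi$ and induces $\psi\oplus{\rm id}$.

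\emph{Step 3: the unit.} On $K_0(A)$, the difference $\Phi_*-\alpha$ vanishes on $\iota_*K_0(I)$. Its composite with $K_0(A')\to K_0(Q'\oplus T)$ vanishes on $K_0(A^\circ)$ and on $u$, hence everywhere. So it is a map from $\pi_*K_0(A)$ to the image of $K_0(I^\circ)$ in $K_0(A')$. This image is free, so the map lifts to $K_0(I^\circ)$. The quotient $K_0(Q)/\pi_*K_0(A)$ embeds in the free group $K_1(I)$. So the lift extends to a map $\chi:K_0(Q)\to K_0(I^\circ)$.

By the UCT, $\chi$ is induced by a Kasparov module. After adding degenerate modules, this consists of a trivial extension $\sigma$ of $Q$ and a unitary in the corona commuting with it. Since $\tau|_Q\sim\tau|_Q\oplus\sigma$, there is a unitary $w$ commuting with $\tau(Q)$ such that $\Ind_w=\chi$. By Lemma \ref{lem:morita}, replacing $v_Q$ by $v_Qw$ or $v_Qw^*$ makes $\Phi_*=\alpha$ on $K_0$.

The image of the index of $v$ in $K_0(A')$ is $\pm(\Phi_*[1]-[1])$, which is now zero. As $K_1(T)=0$, the index of $v$ comes from $K_1(Q)$. So there is a unitary $a\in Q$ such that $v\tau(a\oplus1)$ has index zero. Both $H$ and $H'$ are standard modules by Lemma \ref{lem:absorb}, and the corona of a stable algebra is $K_1$-injective \cite[Proposition 4.9]{GR}. Hence $v\tau(a\oplus1)$ lifts to a unitary $H\to H'$. This unitary conjugates $A$ onto $A'$.
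\end{proof}

\begin{prop}\label{prop:sufficient}
If $R$ and $R'$ are equivalent, then $\O_R\cong\O_{R'}$.
\end{prop}
\begin{proof}
The two functions have the same number of exceptional points. If this number is two, they are conjugate, since the period and $D$ of an exceptional cycle determine $z^{\pm d}$. Otherwise let $\Psi=\bigoplus_P\Psi_P$ be given by Proposition \ref{prop:local}. By Proposition \ref{prop:K}(4) we have $\iota'_*\Psi_*=\iota_*$ on $K_1(I)$, so we take $\alpha={\rm id}$ on $K_1$. By Proposition \ref{prop:glue} it remains to arrange that $\alpha\iota_*=\iota_*'\Psi_*$ on $K_0(I)$.

\emph{Case 1: $B\cap J\ne\emptyset$.} If some cycle is not a Herman cycle, then $\alpha(\beta)=\pm\beta$. Composing with the reflection $\beta\mapsto-\beta$, we may then assume that $\alpha(\beta)=\beta$. For each such cycle, $\iota'_*\Psi_*-\alpha\iota_*$ vanishes on $\tilde L_P$ and maps $\Z^{B_P}$ into $\Z\beta$. The elements $\beta$, $u$ and $\delta_c$, $c\in B\cap F$, are part of a basis of $G_R$. So we can remove these differences by adding to $\alpha$ a map $G_R\to\Z\beta$ which vanishes on $\beta$ and $u$. The conditions of Definition \ref{def:equiv} still hold.

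Let $P$ be a Herman cycle. The maps $\alpha\iota_*$ on $K_0(N_P)$ and $\iota'_*$ on $K_0(N_{P'})$ are surjections from $\Z^2$ onto the free group $L_{P'}$. So they differ by an isomorphism $K_0(N_P)\to K_0(N_{P'})$, which we prescribe in Proposition \ref{prop:local}. On $K_0(I_P)$ the difference $\iota'_*\Psi_*-\alpha\iota_*$ then factors through a map $\Gamma_P=\bigoplus_i\Z q_i\to L_{P'}$. We remove it by Lemmas \ref{lem:morita} and \ref{lem:leaf}.

\emph{Case 2: $B\subset F$.} The boundary of a rotation domain lies in the closure of the forward orbits of the branch points. So there are no rotation domains, and \eqref{eq:unit} holds. The kernel of $\iota_*$ on $K_0(I)$ is generated by the differences of the Bott classes of the cycles. Hence $\Psi$ induces an isomorphism $\bar\Psi:\iota_*K_0(I)\to\iota'_*K_0(I')$. By \eqref{eq:unit},
\[
\bar\Psi((1-d)u)=(1-d)u+l\beta\qquad\text{for some }l\in\Z .
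\]
If $l=0$, then $\bar\Psi$ extends to the required $\alpha$. We show that $l=0$ can be achieved.

Suppose that some branch point is not periodic. Then there is such a point $c\in B_P$ which is not in the forward orbit of any other branch point. The coefficient of $q_c$ in $\nu_P(1_{B_P})$ is $1$. By Lemma \ref{lem:morita} and \eqref{eq:bott}, applied to the summand $E_c$, we can change $l$ by any integer.

Suppose finally that all branch points are periodic, so that all cycles are superattracting. Let $c_1,\dots,c_n$ be the branch points of a cycle $P$, and put
\[
x=-\nu_P(1_{B_P})=\sum_k(e(c_k)-1)[c_{k+1}].
\]
For $i\ne j$, let $\chi_{ij}:\Gamma_P\to\Z$ send $q_{c_i}$ to $-1$, $q_{c_j}$ to $1$, and the other $q_{c_k}$ to $0$. It is unique up to multiples of the rank. One choice sends $[c_k]$ to $1$ for $k$ in the cyclic interval $(i,j]$, and to $0$ otherwise. So
\[
\chi_{ij}(x)\equiv\sum_{k\in[i,j)}(e(c_k)-1)\pmod{{\rm rank}\,x},
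\]
and the sum lies strictly between $0$ and ${\rm rank}\,x$. By \eqref{eq:unit} the matching preserves these sums. For fixed $i$ the smallest sum is $e(c_i)-1$, attained at $j=i+1$. So $P$ and $P'$ have the same cyclic sequence of local degrees at their branch points. For $n=1$ this holds because $D=D'$.

Take B\"ottcher discs $U_0$ of the same radius at corresponding branch points. The hereditary subalgebra generated by $C_0(U_0)$ is full in $I_P$, and is spanned by the elements $S_\xi S_\eta^*$ with $\xi,\eta$ supported in $U_0$. As in the proof of Lemma \ref{lem:busby}(3), it is an algebra of multipliers of $\N$ which depends only on the disc and on the set of local degrees $a_k$. So it is the same algebra for $P$ and $P'$. Use these identifications to define $\Psi$ anew. This $\Psi$ also preserves $\beta$ and $\partial$, satisfies \eqref{eq:unit}, and is the identity on $T$.

The maps $a\mapsto\bar a$ and $S_\xi\mapsto S_{\bar\xi}$ define an antilinear automorphism of $A$, and likewise of $A'$. Our identifications commute with these automorphisms. On $K_0$ they fix $u$ and send $\beta$ to $-\beta$. Hence $l=-l$, and $l=0$.
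\end{proof}

Propositions \ref{prop:necessary} and \ref{prop:sufficient}, together with the isomorphism $\O_{R'}\cong\O_{\bar R'}$, prove our main theorem.

\begin{thm}\label{thm:main}
Let $R$ and $R'$ be rational functions of degree at least two. Then $\O_R$ and $\O_{R'}$ are isomorphic if and only if $R$ is equivalent to $R'$ or to $\bar R'$ in the sense of Definition \ref{def:equiv}.
\end{thm}

\begin{cor}\label{cor:main}
{\rm(1)} The algebra $\O_R$ determines the types and periods of the Fatou cycles, the number of branch points in each basin and in the Julia set, and hence whether $R$ is hyperbolic. It determines the rotation numbers of the Siegel cycles up to one common sign.

{\rm(2)} Consider hyperbolic functions whose branch points are simple, have infinite forward orbits, and lie in distinct grand orbits. For these functions the unordered list of the pairs $(p,|B_P|)$, one for each attracting cycle, is a complete invariant of $\O_R$.
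\end{cor}
\begin{proof}
Part (1) is immediate. In (2) every cluster is a single non-central point of weight $1$, and $\nu_P(\delta_c)=q_c$. The list determines $d$, because $|B|=2d-2$. So any bijections $B_P\to B_{P'}$ give matchings satisfying \eqref{eq:unit}.
\end{proof}

\begin{exam}(Quadratic polynomials)
Let $R_c(z)=z^2+c$. There is at most one bounded Fatou cycle. By Theorem \ref{thm:main}, the isomorphism classes of the algebras $\O_{R_c}$ are exactly the following.
\begin{enumerate}
\item One class for all $c$ outside the Mandelbrot set.
\item For each $p\ge1$, three classes: the bounded Fatou cycle has period $p$ and is attracting, superattracting or parabolic.
\item One class for each pair $(p,\pm\theta)$ which occurs as the period and rotation number of a Siegel cycle.
\item One class for all remaining $c$.
\end{enumerate}
Thus the rabbit and the airplane have isomorphic algebras. So do $z^2-2$, $z^2+i$, the Feigenbaum polynomial and all quadratic Cremer polynomials. There are uncountably many classes, whereas the simple quotients fall into four classes \cite{H}.
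\end{exam}

\begin{exam}(Two Siegel discs)
Let $\theta_1\ne\pm\theta_2$ be irrational numbers of bounded type in ${\mathbb R}/\Z$, and put
\[
R_\pm(z)=z\,\frac{z+\exp(2\pi i\theta_1)}{1+\exp(\pm2\pi i\theta_2)\,z}.
\]
The Fatou cycles are the Siegel discs at $0$ and $\infty$, and both branch points lie in the Julia set \cite{YZ}. By Lemmas \ref{lem:busby} and \ref{lem:absorb}, the Fatou ideal is the stabilized sum of the crossed products of two disc rotations. So it is the same for $R_+$ and $R_-$. The simple quotients are isomorphic by \cite{H}, and $\O_{R_+}$ and $\O_{R_-}$ have the same K-groups. Nevertheless these two algebras are not isomorphic, by Corollary \ref{cor:main}(1). The algebra remembers the directions in which the two discs turn relative to each other.
\end{exam}

\begin{thebibliography}{99}
\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for \cst-algebras}, J. Reine Angew. Math. 623 (2008).
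\bibitem{ERR} S. Eilers, G. Restorff and E. Ruiz, \emph{Classification of extensions of classifiable \cst-algebras}, Adv. Math. 222 (2009).
\bibitem{E} G. A. Elliott, \emph{On the classification of \cst-algebras of real rank zero}, J. Reine Angew. Math. 443 (1993).
\bibitem{EE} G. A. Elliott and D. E. Evans, \emph{The structure of the irrational rotation \cst-algebra}, Ann. of Math. 138 (1993).
\bibitem{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. 198 (2001).
\bibitem{G1} J. Gabe, \emph{A note on nonunital absorbing extensions}, Pacific J. Math. 284 (2016).
\bibitem{G2} J. Gabe, \emph{Classification of $\O_\infty$-stable \cst-algebras}, Mem. Amer. Math. Soc. 293 (2024); arXiv:1910.06504.
\bibitem{GR} J. Gabe and E. Ruiz, \emph{The unital Ext-groups and classification of \cst-algebras}, Glasg. Math. J. 62 (2020); arXiv:1810.10947.
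\bibitem{H} J. B. Hume, \emph{The K-theory of the \cst-algebras associated to rational functions}, arXiv:2307.13420.
\bibitem{IKW} M. Izumi, T. Kajiwara and Y. Watatani, \emph{KMS states and branched points}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{KW1} T. Kajiwara and Y. Watatani, \emph{\cst-algebras associated with complex dynamical systems}, Indiana Univ. Math. J. 54 (2005).
\bibitem{KW2} T. Kajiwara and Y. Watatani, \emph{Ideals of the core of \cst-algebras associated with self-similar maps}, arXiv:1306.1878.
\bibitem{Ka} T. Katsura, \emph{On \cst-algebras associated with \cst-correspondences}, J. Funct. Anal. 217 (2004).
\bibitem{L} H. Lin, \emph{Cuntz semigroups of \cst-algebras of stable rank one and projective Hilbert modules}, arXiv:1001.4558.
\bibitem{MS} C. T. McMullen and D. P. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III}, Adv. Math. 135 (1998).
\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006).
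\bibitem{M} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.
\bibitem{N} V. Nekrashevych, \emph{\cst-algebras and self-similar groups}, J. Reine Angew. Math. 630 (2009).
\bibitem{Pe} G. K. Pedersen, \emph{Unitary extensions and polar decompositions in a \cst-algebra}, J. Operator Theory 17 (1987).
\bibitem{PW} N. C. Phillips and N. Weaver, \emph{The Calkin algebra has outer automorphisms}, Duke Math. J. 139 (2007); arXiv:math/0606594.
\bibitem{Pi} M. Pimsner, \emph{A class of \cst-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12 (1997).
\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{Exact sequences for K-groups and Ext-groups of certain cross-product \cst-algebras}, J. Operator Theory 4 (1980).
\bibitem{Ri} M. A. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory 17 (1987).
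\bibitem{Ro} M. R{\o}rdam, \emph{Classification of extensions of certain \cst-algebras by their six term exact sequences in K-theory}, Math. Ann. 308 (1997).
\bibitem{T} K. Thomsen, \emph{The groupoid \cst-algebra of a rational map}, J. Noncommut. Geom. 8 (2014).
\bibitem{YZ} M. Yampolsky and S. Zakeri, \emph{Mating Siegel quadratic polynomials}, J. Amer. Math. Soc. 14 (2001).
\end{thebibliography}

\end{document}
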